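\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ar}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quadratic curvature decay and fast area growth]{A Proper Minimal Plane with Quadratic Curvature Decay and Arbitrarily Fast Area Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any rate of growth, we construct an explicit proper conformal minimal immersion $F:\C\to\R^3$ whose area in extrinsic balls exceeds that rate, and whose Gauss curvature $K$ is bounded and decays quadratically. This answers a question of Colding, Mart\'in and Minicozzi. The curvature bound is optimal: we obtain $|F|^2|K|\le 1+\omega(|F|)$ for any positive decreasing function $\omega$, and we show that the inequality $|F|^2|K|\le 1$ outside a compact set forces the area to grow at most quartically.
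\end{abstract}

\maketitle

\section{Introduction}

Let $F:\Sigma\to\R^N$ be a proper minimal immersion of a connected surface without boundary, and let $\Ar(R)$ be the area of $F^{-1}(B_R)$. The monotonicity formula shows that $\Ar$ grows at least quadratically. In \cite{CMM}, Colding, Mart\'in and Minicozzi showed that properness gives no polynomial bound from above. Their example in $\R^3$ uses the deformation of Mart\'in and Morales to obtain properness and a Riemann--Hilbert perturbation to insert area. In Section 3 of \cite{CMM} they raise the problem of whether rapid area growth can coexist with stronger global geometric control.

The natural quantity to control is the curvature, and for embedded surfaces in $\R^3$ this does restrict the area. W. Meeks and H. Rosenberg proved in \cite{MR} that a complete embedded minimal surface with bounded curvature has at most cubic area growth. Later, Meeks, J. P\'erez and A. Ros proved in \cite{MPR} that if $|F|^2|K|$ is bounded, then such a surface has finite total curvature, and so quadratic area growth. For immersed surfaces, P. Andrade found in \cite{An} a complete minimal plane with bounded curvature which is not proper.

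In this paper we show that for proper immersions neither bounded curvature nor quadratic curvature decay restricts the area at all, even when the surface is conformally $\C$. We also find exactly how much decay is needed to restrict it. Write $\kappa=\max\{|A(v,v)|:|v|=1\}$, where $A$ is the second fundamental form, so that $\kappa^2=|K|$ for a minimal surface in $\R^3$. Our two results are as follows.

\begin{theorem}\label{main}
Let $\psi:[0,\infty)\to[1,\infty)$ be any nondecreasing function. There is a proper conformal minimal immersion $F:\C\to\R^3$ such that:
\begin{enumerate}
\item[(A)] $\Ar(R)\ge\psi(R)$ for all $R\ge 8$.
\item[(B)] At every point, $|F|\ge 1/2$ and
\[
|F|\,\kappa\le 1+\frac{1}{\psi(|F|)}.
\]
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(C)] There is a proper holomorphic embedding of $\C$ in $\C^3$ that also satisfies {\rm (A)} and {\rm (B)}.
\end{enumerate}
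\end{theorem}

\begin{theorem}\label{sharp}
Let $F:\Sigma\to\R^N$ be a proper minimal immersion of a connected surface without boundary. If $|F|\,\kappa\le 1$ outside a compact set, then there is a constant $C$ with $\Ar(R)\le CR^4$ for all $R\ge 1$.
\end{theorem}

Thus the inequality $|F|\kappa\le1$ implies polynomial area growth, and every bound on the growth is lost once a positive error is allowed, however quickly that error decays. By (B), the curvature of our examples is bounded and tends to zero at infinity. Their area does not come from covering a surface many times, since no open piece of the image is covered twice (Lemma \ref{once}). The surface in (C) is a complex curve, so it is area minimizing as well as embedded. Taking the product of $F$ with $\R^{n-2}$ gives proper minimal immersions $\R^n\to\R^{n+1}$ with bounded curvature and arbitrarily fast volume growth for every $n\ge2$.

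By \cite{MR}, the surface $F$ cannot be embedded when $\psi$ grows faster than cubically, and we say nothing about the question on embedded surfaces in \cite[Question 3.1]{CMM}. We also do not claim that the exponent $4$ in Theorem \ref{sharp} is the best one. An example in the Appendix shows that for $N\ge4$ it cannot be lowered below $12/5$.

The hypothesis of Theorem \ref{sharp} makes $|F|^2$ convex outside a compact set. This observation is used in \cite{MPR}, and by Bessa, Jorge and Montenegro in \cite{BJM}, where a bound with constant less than $1$ is shown to give finite topology. With constant equal to $1$ the gradient of $|F|$ may tend to zero, and we deal with this by means of a monotone integral over the level curves. In Theorem \ref{main}, the Weierstrass data are built by summing copies of one function at many scales and are estimated along vertical lines. These devices were used by Kleene in \cite{Kl}, following Colding and Minicozzi \cite{CM}, to construct helicoid-like disks.

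We write $z=x+iy$ for points of $\C$, and set $y_-=\max(-y,0)$. For an entire function $f$ we put $f^*(z)=\overline{f(\bar z)}$. The open ball of radius $R$ about the origin is $B_R$. The metric induced by a conformal immersion of $\C$ is written $\lambda^2|dz|^2$. In the proof of Theorem \ref{main}, the constants implied by $O(\cdot)$ are absolute.

\section{The Weierstrass representation}

We need the representation (see \cite{Os}) only for surfaces that are symmetric in the plane $\{x_3=0\}$. Let $E$ be an entire function such that $E$ and $E^*$ have no common zero, and let $P$ be a primitive of $E^2$. Define $F=(F_1,F_2,F_3):\C\to\R^3$ by
\begin{equation}\label{WR}
F_1+iF_2=\frac12\big(P(z)+P(\bar z)\big),\qquad F_3=\im\int_0^z E(\zeta)E^*(\zeta)\,d\zeta .
\end{equation}
Then
\[
\partial_z(F_1+iF_2)=\frac12E^2,\qquad \partial_z(F_1-iF_2)=\frac12(E^*)^2,\qquad \partial_zF_3=\frac1{2i}EE^*.
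\]
Hence $\partial_zF$ is holomorphic and $\sum_j(\partial_zF_j)^2=0$. From $\lambda^2=2|\partial_zF|^2$ and $K=-\lambda^{-2}\Delta\log\lambda$ we see that $F$ is a conformal minimal immersion with
\begin{equation}\label{metric}
\lambda=\frac12\big(|E|^2+|E^*|^2\big),\qquad \kappa=\frac{|E'E^*-E(E^*)'|}{\lambda^2}.
\end{equation}
Also, $F(\bar z)$ is the reflection of $F(z)$ in $\{x_3=0\}$.

The choice $E=e^{-iz/2}$, $P=ie^{-iz}$ gives $F=(ie^{-ix}\cosh y,\,y)$, the universal cover of a catenoid. Since $y^2\le\sinh^2y$, on this surface
\begin{equation}\label{catenoid}
|F|\,\kappa=\frac{(\cosh^2y+y^2)^{1/2}}{\cosh^2y}\le\beta(y),\qquad\text{where}\quad \beta(y)=\frac{(\cosh 2y)^{1/2}}{\cosh^2y}=(1-\tanh^4y)^{1/2}.
\end{equation}
The function $\beta$ decreases strictly in $|y|$, and satisfies $\beta(0)=1$ and $\beta(y)\le4e^{-|y|}$.

For a holomorphic immersion $G:\C\to\C^n$, the formulas that replace (\ref{metric}) are
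\begin{equation}\label{holo}
\lambda=|G'|,\qquad \kappa=\frac{|G'\wedge G''|}{|G'|^3}.
\end{equation}

\section{An outline of the proof}

The covered catenoid has the right curvature, but it is not proper, because its neck circle is traversed infinitely often. We will replace this circle by a spiral whose two ends go to infinity extremely slowly. To do so we take $E=e^{-iz/2}w$ for an entire function $w$, and set
\[
\rho(z)=|w(x+i|y|)|.
\]
Near the point $z$, the surface will be close to a catenoid centered at the origin with neck radius $\rho(z)^2$. We arrange that $\rho\ge1$ and that $\rho\to\infty$, which gives properness. We also arrange that $\rho$ stays small on very long rectangles, which gives the area.

The error in the comparison is measured by a small function $\eta(x)$ that bounds $w'$ in the upper half plane. The function $w$ grows exponentially in the lower half plane, but at a small rate, and the factor $e^{-iz/2}$ absorbs this growth.

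The same function $w$ is used to define holomorphic curves $G_\alpha$ in $\C^3$, for which a complex hyperbola takes the place of the catenoid. All of these objects are defined in the next section in terms of $\psi$ and a constant $\Lambda$. Everything that we need from the comparison is contained in the next lemma.

\begin{lemma}\label{key}
There is an absolute constant $C_0$ with the following property. If $\Lambda$ exceeds an absolute constant, and $X$ is either $F$ or one of the maps $G_\alpha$, then
\begin{enumerate}
\item[(a)] $|X|\ge\rho/2$ and $\lambda\ge1/2$ on $\C$,
\item[(b)] $|X|<2\rho^2$ on $\{|y|\le1\}$,
\item[(c)] $|X|\,\kappa\le\beta(y)+C_0\,\eta(x)$ on $\C$.
\end{enumerate}
\end{lemma}

Parts (A) and (B) of Theorem \ref{main} follow quickly from this. For (C), we show that all but countably many of the curves $G_\alpha$ are embedded. The proof of Theorem \ref{sharp} is independent of the construction and is given in Section \ref{sharp_section}.

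\section{Definitions}

Fix $\psi$ as in Theorem \ref{main} and a constant $\Lambda\ge20$. The scales that we use are
\begin{equation}\label{T}
T_k=\Lambda\,4^k\,\psi\big(8(k+2)^2\big),\qquad k\ge1.
\end{equation}
Thus $T_1\ge20$ and $T_{k+1}\ge4T_k$. The function that is repeated at each scale is
\[
\phi(z)=\int_0^1e^{isz}\,ds=\frac{e^{iz}-1}{iz}.
\]
We set
\begin{equation}\label{w}
w(z)=1+\sum_{j=1}^\infty\big(1-\phi(z/T_j)\big),\qquad \eta(x)=\sum_{j=1}^\infty\frac{2}{\max(T_j,|x|)}.
\end{equation}
Since $|1-e^{isz}|\le s|z|e^{y_-}$ for $0\le s\le1$, we have
\begin{equation}\label{small}
|1-\phi(z)|\le\tfrac12|z|e^{y_-}.
\end{equation}
So the series for $w$ converges locally uniformly, and $|w(z)|\le1+|z|e^{y_-/20}$. It follows that
\begin{equation}\label{W}
W(z)=\int_0^\infty e^{-t}\,w(z-it)^2\,dt
\end{equation}
is entire. An integration by parts gives $W+iW'=w^2$. Therefore the functions
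\[
E(z)=e^{-iz/2}w(z),\qquad P(z)=ie^{-iz}W(z)
\]
satisfy $P'=E^2$. We let $F$ be the map (\ref{WR}) given by this $E$ and $P$. Lemma \ref{w_lemma}(a) below shows that $w$ has no zero in $\{y\ge0\}$, so that $E$ and $E^*$ have no common zero.

Finally, put $g_\alpha(z)=T_1^{-1}\phi(\alpha z/T_1)$ for $1/2\le\alpha\le1$, and put $g_0=0$. For these values of $\alpha$ we define
\[
G_\alpha(z)=\frac1{\sqrt2}\big(e^{-iz}w(z),\ e^{iz}w^*(z),\ g_\alpha(z)\big)\in\C^3.
\]

\section{Preliminary Results}\label{prelim}

We begin with the properties of $w$. They are checked directly from the series, and the computation is left to the Appendix.

\begin{lemma}\label{w_lemma}
The functions $w$, $\eta$ and $g_\alpha$ satisfy the following.
\begin{enumerate}
\item[(a)] $\rho\ge1$ on $\C$, and $\rho(z)\to\infty$ as $|z|\to\infty$.
\item[(b)] If $k\ge0$ and $|z|\le T_{k+1}$, then $\rho(z)\le2k+2$.
\item[(c)] $\eta\le1/\Lambda$ on $\R$, and $\eta(x)\,\psi\big(2\rho(z)^2\big)\le1/\Lambda$ whenever $|y|\le1$.
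\item[(d)] $|w^{(m)}(z)|\le\eta(x)\,e^{y_-/20}$ for $m=1,2$.
\item[(e)] $|g_\alpha^{(m)}(z)|\le2\eta(x)\,e^{|y|/20}$ for $m=0,1,2$.
\end{enumerate}
\end{lemma}

Integrating (d) downward from a point of the upper half plane, we get

\begin{corollary}\label{vertical}
Let $y\ge0$ and $t\ge0$, and write $\eta=\eta(x)$. Then
\begin{align}
w(z-it)&=w(z)\big(1+O(\eta e^{t/10})\big),\label{v1}\\
w(z-it)^2&=w(z)^2\big(1+O(\eta e^{t/5})\big).\label{v2}
\end{align}
In particular,
\begin{equation}\label{v3}
w^*(z)=\overline{w(z)}\,\big(1+O(\eta e^{y/5})\big),\qquad |(w^*)^{(m)}(z)|\le\eta e^{y/5}\quad(m=1,2).
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{w_lemma}(d), $|w(z-it)-w(z)|\le\eta te^{t/20}\le20\eta e^{t/10}$. As $|w(z)|\ge1$, this gives (\ref{v1}). Squaring and using $\eta\le1$ gives (\ref{v2}). For (\ref{v3}), take $t=2y$ in (\ref{v1}), and apply Lemma \ref{w_lemma}(d) at $\bar z$.
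\end{proof}

We will also use the following standard fact.

\begin{lemma}\label{once}
Let $X:\C\to\R^N$ be a proper minimal immersion. If $z\ne z'$, then the germs of surfaces parametrized by $X$ at $z$ and at $z'$ are different.
\end{lemma}

\begin{proof}
Write $z\sim z'$ if the two germs are equal. This relation is closed. Indeed, suppose that $z_n\sim z_n'$ and $(z_n,z_n')\to(z,z')$. The germs at $z$ and $z'$ then pass through the same point with the same tangent plane. They are graphs of analytic functions over a small disk, and these functions agree on an open subset, so they coincide.

The quotient $\Sigma'=\C/\!\sim$ is therefore a Hausdorff surface, and $\C\to\Sigma'$ is a local homeomorphism. This map is proper because $X$ factors through it, so it is a finite covering. Its deck group is a finite group acting freely on the plane, and hence is trivial.
\end{proof}

\section{Proof of Lemma \ref{key}}

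We first treat $F$. By symmetry we may assume that $y\ge0$. Fix $z$, and write $\rho=|w(z)|$ and $\eta=\eta(x)$. Since $\eta\le1/\Lambda$, every factor of the form $1+O(\eta)$ is as close to $1$ as we wish when $\Lambda$ is large.

Inserting (\ref{v2}) in (\ref{W}), and using $\bar z-it=z-i(2y+t)$, we get
\[
W(z)=w(z)^2\big(1+O(\eta)\big),\qquad W(\bar z)=w(z)^2\big(1+O(\eta e^{2y/5})\big).
\]
Hence
\[
F_1+iF_2=\frac i2e^{-ix}\big(e^yW(z)+e^{-y}W(\bar z)\big)=ie^{-ix}w(z)^2\big(\cosh y+O(\eta e^y)\big).
\]
The function $EE^*=ww^*$ is real on the real axis, so $F_3$ can be computed along the vertical segment from $x$ to $z$. For $0\le s\le y$, (\ref{v1}) gives $w(x\pm is)=w(z)(1+O(\eta e^{y/5}))$. Thus
\[
F_3=\int_0^y\re\Big(w(x+is)\,\overline{w(x-is)}\Big)\,ds=\rho^2y\big(1+O(\eta e^{2y/5})\big)=\rho^2\big(y+O(\eta e^y)\big).
\]
As $e^y\le2\cosh y$, the last two displays give
\begin{equation}\label{sizeF}
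|F|=\rho^2(\cosh^2y+y^2)^{1/2}\big(1+O(\eta)\big).
\end{equation}
By (\ref{metric}) and (\ref{v3}),
\begin{equation}\label{lambdaF}
\lambda=\frac12\big(e^y|w|^2+e^{-y}|w^*|^2\big)=\rho^2\cosh y\,\big(1+O(\eta)\big).
\end{equation}
Since $\rho\ge1$ and $\cosh^21+1<4$, parts (a) and (b) follow from (\ref{sizeF}) and (\ref{lambdaF}).

Next, Lemma \ref{w_lemma}(d) and (\ref{v3}) give
\[
|E'E^*-E(E^*)'|=|-iww^*+w'w^*-w(w^*)'|\le\rho^2\big(1+O(\eta e^{y/5})\big).
\]
Combining this with (\ref{metric}), (\ref{catenoid}), (\ref{sizeF}) and (\ref{lambdaF}), we find
\[
|F|\,\kappa\le\beta(y)\big(1+O(\eta e^{y/5})\big)\le\beta(y)+O(\eta),
\]
where the last step uses $\beta(y)\le4e^{-y}$. This is (c).

We now treat $G=G_\alpha$. The map $z\mapsto\overline{G(\bar z)}$, with its first two coordinates exchanged, has the same form as $G$ with $g_\alpha^*$ in place of $g_\alpha$. We use nothing about $g_\alpha$ except Lemma \ref{w_lemma}(e), which also holds for $g_\alpha^*$. So we may again assume that $y\ge0$. For $m=0,1,2$, Lemma \ref{w_lemma}(d), (e) and (\ref{v3}) give
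\[
\sqrt2\,G^{(m)}=\Big((-i)^me^{-iz}w(z)\big(1+O(\eta)\big),\ \ i^me^{iz}\,\overline{w(z)}\big(1+O(\eta e^{y/5})\big),\ \ O(\eta e^{y/20})\Big).
\]
Consequently
\begin{equation}\label{sizeG}
|G|^2=\rho^2\cosh2y\,\big(1+O(\eta)\big),\qquad |G'|^2=\rho^2\cosh2y\,\big(1+O(\eta)\big).
\end{equation}
Since $\rho\ge1$ and $\cosh2<4$, this proves (a) and (b).

The component of $G'\wedge G''$ formed from the first two coordinates has modulus $\rho^2(1+O(\eta e^{y/5}))$. The other two components are $O(\rho\eta e^{21y/20})$. Thus $|G'\wedge G''|\le\rho^2(1+O(\eta e^{2y}))$, and (\ref{holo}) and (\ref{sizeG}) give
\[
|G|\,\kappa\le\frac1{\cosh2y}+O(\eta).
\]
Finally, $1/\cosh2y\le1/\cosh^2y\le\beta(y)$, which proves (c). \qed

\section{Proof of Theorem \ref{main} (A), (B) and (C)}

Fix $\Lambda$ so large that Lemma \ref{key} holds and $C_0/\Lambda\le1-\beta(1)$. Let $X$ be $F$ or one of the maps $G_\alpha$. By Lemma \ref{key}(a) and Lemma \ref{w_lemma}(a), $X$ is a proper immersion and $|X|\ge1/2$.

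Given $R\ge8$, let $k\ge0$ be the integer with $8(k+1)^2\le R<8(k+2)^2$, and consider the rectangle
\[
Q=\{|x|\le T_{k+1}/2,\ 0\le y\le1\}\subset\{|z|\le T_{k+1}\}.
\]
By Lemma \ref{key}(b) and Lemma \ref{w_lemma}(b), we have $|X|<2(2k+2)^2\le R$ on $Q$. Since $\lambda\ge1/2$, it follows from (\ref{T}) that
\[
\Ar(R)\ge\int_Q\lambda^2\,dx\,dy\ge\frac{T_{k+1}}4\ge\psi\big(8(k+3)^2\big)\ge\psi(R).
\]
This proves (A).

If $|y|\ge1$, then Lemma \ref{key}(c) gives $|X|\kappa\le\beta(1)+C_0/\Lambda\le1$. If $|y|\le1$, then Lemma \ref{key}(b), (c) and Lemma \ref{w_lemma}(c) give
\[
|X|\,\kappa\le1+\frac{C_0}{\Lambda\,\psi(2\rho^2)}\le1+\frac1{\psi(|X|)}.
\]
This proves (B).

For (C), it remains to choose $\alpha$ so that $G_\alpha$ is injective. Let
\[
D=\{(z,z'):z\ne z',\ G_0(z)=G_0(z')\}.
\]
We have shown that $G_0$ is a proper holomorphic immersion. By Lemma \ref{once}, for $(z,z')\in D$ the germs of $G_0$ at $z$ and $z'$ are two different smooth complex curves, so their common point is an isolated intersection. Hence $D$ is discrete, and therefore countable.

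For each $(z,z')\in D$, the entire function
\[
\alpha\mapsto\phi(\alpha z/T_1)-\phi(\alpha z'/T_1)
\]
has derivative $i(z-z')/(2T_1)\ne0$ at the origin, so it has at most countably many zeros. Choose $\alpha\in[1/2,1]$ outside the union of these zero sets. Then the third coordinate of $G_\alpha$ separates every pair of points that the first two do not. Thus $G_\alpha$ is an injective proper immersion, which proves (C). \qed

\section{Proof of Theorem \ref{sharp}}\label{sharp_section}

In this section $\nabla$ and $\dv$ refer to the induced metric $g$ on $\Sigma$, which is complete because $F$ is proper. Set
\[
u=\tfrac12|F|^2,\qquad q=|\nabla u|,\qquad H=\nabla^2u=g+\langle F^\perp,A\rangle .
\]
Then $q^2=|F|^2-|F^\perp|^2$, and $H$ has trace $2$. Choose $t_0>\inf u$ such that $|F|\kappa\le1$ on $\{u\ge t_0\}$.

For an orthonormal frame $e_1,e_2$, minimality gives $A(e_1,e_2)=A(v,v)$ with $v=(e_1+e_2)/\sqrt2$. So by the Gauss equation,
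\[
-K=|A(e_1,e_1)|^2+|A(e_1,e_2)|^2\le2\kappa^2.
\]
On $\{u\ge t_0\}$ the eigenvalues of $H$ are $1\pm b$, where $0\le b\le|F^\perp|\kappa\le|F^\perp|/|F|$. Hence on this set
\begin{equation}\label{det}
H\ge0,\qquad \det H\ge\frac{q^2}{|F|^2}\ge\kappa^2q^2\ge-\frac12Kq^2.
\end{equation}

We claim that $q>0$ on $\{u>t_0\}$. Suppose that $p$ is a critical point with $u(p)>t_0$, and join it by a geodesic to a point where $u<t_0$. Until the geodesic first reaches $\{u=t_0\}$, the function $u$ is convex along it and has initial derivative zero. So $u$ cannot decrease to $t_0$, which is a contradiction.

Thus for $t>t_0$ the level set $\Gamma_t=\{u=t\}$ is a smooth compact curve, possibly disconnected. Let $e=\nabla u/q$ be its unit normal. By the divergence theorem and the coarea formula, every smooth vector field $V$ on $\{u>t_0\}$ satisfies
\begin{equation}\label{flux}
\frac d{dt}\int_{\Gamma_t}\langle V,e\rangle=\int_{\Gamma_t}q^{-1}\dv V.
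\end{equation}
We apply this to the two integrals
\[
L(t)=\int_{\Gamma_t}q^{-1},\qquad M(t)=\int_{\Gamma_t}q^{-3}\big(2-H(e,e)\big).
\]

Regard $H$ as an endomorphism, so that $\nabla q=He$, and let $Y=(2-H)\nabla u$. Bochner's formula, together with $\Delta u=2$, gives
\[
\dv Y=4-|H|^2-Kq^2=2\det H-Kq^2.
\]
By the Cayley--Hamilton identity, $\langle Y,\nabla q\rangle=q\langle(2H-H^2)e,e\rangle=q\det H$. Therefore, by (\ref{det}),
\[
\dv(q^{-4}Y)=-q^{-4}\big(2\det H+Kq^2\big)\le0.
\]
The flux of $q^{-4}Y$ across $\Gamma_t$ is $M(t)$. So (\ref{flux}) shows that $M$ is nonincreasing.

The flux of $q^{-2}\nabla u$ across $\Gamma_t$ is $L(t)$, and $\dv(q^{-2}\nabla u)=q^{-2}(2-2H(e,e))$. Fix $t_1>t_0$. For $t\ge t_1$, (\ref{flux}) gives
\[
L'(t)=\int_{\Gamma_t}q^{-3}\big(2-2H(e,e)\big)\le2M(t)\le2M(t_1).
\]
By the coarea formula, $L(t)$ is the derivative of the area of $\{u<t\}$. Integrating twice, we see that this area is at most a constant times $t^2$ for $t\ge t_1$. Taking $t=R^2/2$ proves the theorem. \qed

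\section{Appendix}

We give the proof that was postponed in Section \ref{prelim}, and then the example mentioned in the introduction.

\begin{proof}[Proof of Lemma \ref{w_lemma}]
We have $\phi^{(m)}(z)=i^m\int_0^1s^me^{isz}\,ds$. Estimating this integral directly, and also after one integration by parts, gives
\begin{equation}\label{phi}
|\phi^{(m)}(z)|\le e^{y_-}\min(1,2/|z|),\qquad m\ge0.
\end{equation}
In (a), (b) and (c) we may assume that $y\ge0$.

(a) By (\ref{phi}), each term of the series for $w$ has nonnegative real part, so $\re w\ge1$. Keeping the first $k$ terms gives
\[
\re w(z)\ge1+\sum_{j=1}^k\Big(1-\frac{2T_j}{|z|}\Big),
\]
which tends to $k+1$ as $|z|\to\infty$. Since $k$ is arbitrary, $\rho\to\infty$.

(b) Using (\ref{phi}) for the first $k$ terms and (\ref{small}) for the rest, we get
\[
|w(z)|\le1+2k+\sum_{j>k}\frac{|z|}{2T_j}\le2k+2.
\]

(c) Let $k$ be the least positive integer with $|x|<T_{k+1}$. Either $k=1$ or $|x|\ge T_k$. In both cases $\max(T_j,|x|)\ge T_k$ for $1\le j\le k$. Hence
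\[
\eta(x)\le\frac{2k}{T_k}+\sum_{j>k}\frac2{T_j}\le\frac{2(k+1)}{T_k}\le\frac1{\Lambda\,\psi(8(k+2)^2)}\le\frac1\Lambda .
\]
If also $y\le1$, then $|z|\le T_{k+2}$, and (b) gives $2\rho(z)^2\le8(k+2)^2$. Since $\psi$ is nondecreasing, (c) follows.

(d) By (\ref{phi}), for $m\ge1$,
\[
|w^{(m)}(z)|\le\sum_{j\ge1}T_j^{-m}\,e^{y_-/T_j}\min\Big(1,\frac{2T_j}{|z|}\Big)\le\eta(x)\,e^{y_-/20}.
\]

(e) There is nothing to prove for $g_0$. For $1/2\le\alpha\le1$, (\ref{phi}) gives
\[
|g_\alpha^{(m)}(z)|\le\min\Big(\frac1{T_1},\frac4{|z|}\Big)e^{|y|/20}\le2\eta(x)\,e^{|y|/20}.\qedhere
\]
\end{proof}

\begin{lemma}
The curve $G(z)=(e^{-iz},z^5e^{iz})$ in $\C^2$ satisfies the hypotheses of Theorem \ref{sharp}, and there is $c>0$ such that $\Ar(R)\ge cR^{12/5}$ for all large $R$.
\end{lemma}

\begin{proof}
The first coordinate has no critical point and the product of the coordinates is $z^5$, so $G$ is a proper immersion. Put $t=|z^5e^{iz}|^2/|G|^2$. For $z\ne0$, (\ref{holo}) gives
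\[
|G|^2\kappa^2=\frac{4t(1-t)\,\tau}{(1-t+t\sigma)^3},\qquad \sigma=\Big|1-\frac{5i}z\Big|^2,\qquad \tau=\Big|1-\frac{15i}{2z}-\frac{10}{z^2}\Big|^2.
\]
Let $|z|$ be large. If $|t-1/2|\ge|z|^{-1/3}$, then $4t(1-t)\le1-4|z|^{-2/3}$, while $\sigma$ and $\tau$ are $1+O(|z|^{-1})$. So $|G|\kappa<1$ in this case.

If $|t-1/2|<|z|^{-1/3}$, then $y=O(\log|z|)$, and
\[
\sigma=1+\frac{25-10y}{|z|^2},\qquad \tau=1+\frac{145/4-15y+o(1)}{|z|^2}.
\]
It follows that $(1-t+t\sigma)^3=1+(75/2-15y+o(1))|z|^{-2}$. Therefore
\[
|G|^2\kappa^2\le1-\frac{5/4+o(1)}{|z|^2}<1.
\]

Finally, for large $R$ the rectangle $\{|x|\le R^{2/5}/4,\ R/4\le e^y\le R/2\}$ is mapped into $B_R$. On this rectangle $\lambda\ge e^y\ge R/4$, which gives the lower bound for $\Ar(R)$.
\end{proof}

\end{document}
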